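\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\spn}{span}

\title{Thomason's theorem for real- and complex-representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, asymptotically in $t$, the maximum ratio of size to rank of a simple complex-representable matroid with no $U_{2,\ell+2}$-minor and no $M(K_t)$-minor. It is $(\ell-1)(\alpha+o(1))t\sqrt{\log t}$, where $\alpha=0.319\ldots$ is Thomason's constant. For real-representable matroids and $\ell\ge3$, the factor $\ell-1$ is replaced by~$2$. This proves two conjectures of Nelson, Norin, and Rivera Omana. In any minor-closed class of complex-representable matroids that contains the graphic matroids and omits a line, the factor is the largest order of a group whose Dowling geometries lie in the class. We also close the factor-two gap in the corresponding problem for frame matroids.
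\end{abstract}

\section{Introduction}

For an integer $t\ge3$, let $\rho_t$ be the supremum of $|E(G)|/|V(G)|$ over the simple graphs $G$ with no $K_t$-minor. Mader~\cite{Mader} proved that $\rho_t=O(t\log t)$, and Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason84} found its order of magnitude. Thomason~\cite{Thomason01} later showed that
\begin{equation*}
    \rho_t=(\alpha+o(1))\,t\sqrt{\log t},
\end{equation*}
where $\alpha=0.319\ldots$ is an explicit constant and logarithms are natural.

The same question can be asked for matroids. For a class $\cM$, let $\rho_t(\cM)$ be the supremum of $|M|/r(M)$ over the nonempty simple matroids $M\in\cM$ with no $M(K_t)$-minor. Geelen and Whittle~\cite{GW} proved that this is finite for the class of matroids with no $U_{2,\ell+2}$-minor. Nelson, Norin, and Rivera Omana~\cite{NNR} bounded it above by $\ell^{(\ell-1)^2t^4\log t}$ for large $t$, and showed that it grows at least exponentially in $t$.

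Their exponential examples come from finite projective geometries. In characteristic zero, the natural examples lie instead in the Dowling geometries $Q_n(\Gamma)$: take a dense graph with no large clique minor and replace each edge by $|\Gamma|$ edges labelled by the elements of $\Gamma$. Nelson, Norin, and Rivera Omana conjectured that these examples are asymptotically optimal over the real numbers and over the complex numbers~\cite[Conjectures~1.7 and~1.8]{NNR}. When only the line is excluded, the optimality of Dowling geometries is known from work of Geelen, Nelson, and Walsh~\cite{GNW} and, over $\C$ in every rank, of Kroeker and Lund~\cite{KL}. Those bounds are quadratic in the rank. When a clique is excluded too, we know of no earlier improvement on the general exponential bound of~\cite{NNR}.

In this paper we prove both conjectures, as cases of the following theorem.

\begin{theorem}[Thomason's theorem for complex-representable matroids]\label{thm:main}
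    Let $\cM$ be a minor-closed class of complex-representable matroids that contains all graphic matroids but not all rank-$2$ uniform matroids. Let $g$ be the largest integer such that $Q_n(\Z_g)\in\cM$ for all $n$. Then, as $t\to\infty$,
    \begin{equation*}
        \rho_t(\cM)=(g+o(1))\rho_t=g(\alpha+o(1))\,t\sqrt{\log t}.
    \end{equation*}
\end{theorem}

A matroid that is representable over a field $\F$ of characteristic zero is complex-representable. Moreover, for $n\ge3$, the geometry $Q_n(\Gamma)$ is $\F$-representable exactly when $\Gamma$ embeds in $\F^\times$~\cite{Dowling}. Taking direct sums to obtain examples of every large rank, we deduce the conjectures in their original form.

\begin{corollary}\label{cor:fields}
    Fix $\ell\ge2$ and a field $\F$ of characteristic zero. Let $g$ be the largest order less than $\ell$ of a subgroup of $\F^\times$. For $n$ large in terms of $t$, the maximum size of a simple rank-$n$ $\F$-representable matroid with no $U_{2,\ell+2}$-minor and no $M(K_t)$-minor is
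    \begin{equation*}
        g(\alpha+o(1))\,t\sqrt{\log t}\cdot n.
    \end{equation*}
    Here $g=\ell-1$ if $\F=\C$, and $g=2$ if $\F=\mathbb{R}$ and $\ell\ge3$.
\end{corollary}

For frame matroids, which need not be representable, the bounds in~\cite[Theorem~1.5]{NNR} differ by a factor of two, and the authors expected the lower bound to be correct. We confirm this.

\begin{theorem}\label{thm:frame}
    Let $\ell\ge2$ and $t\ge6$, and let $\cM$ be the class of frame matroids with no $U_{2,\ell+2}$-minor. Then
    \begin{equation*}
        (\ell-1)\rho_{t-2}\le\rho_t(\cM)\le(\ell-1)\rho_t+4\ell+5.
    \end{equation*}
\end{theorem}

Our starting point is the switching argument that Campbell, Kim, and van der Pol~\cite[Theorem~5.1]{CKP} used for Tur\'an problems. A $\Gamma$-gain graph can be switched, one vertex at a time, so that a $1/|\Gamma|$-fraction of its edges carry the identity. Those edges form a graphic matroid, so an extremal bound for graphs passes to $Q_n(\Gamma)$ at the cost of exactly the factor $|\Gamma|$.

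In Theorem~\ref{thm:main} we are given neither the vertices nor the group, and the main work is to find them while losing almost no elements. In a minor-minimal counterexample, we grow a flat that becomes almost a gain graph after a small contraction. If this flat comes to contain nearly every element, then switching finishes the proof. Otherwise it has enough edges that we can link its parts into a graph with a $K_t$-minor. This division into two cases follows Thomason~\cite{Thomason01}.

The proof uses the complex numbers in an essential way in Lemmas~\ref{lem:tame} and~\ref{lem:triangles}, so it leaves the following open.

\begin{problem}
    Determine $\rho_t(\cM)$ asymptotically when $\cM$ is the class of matroids representable over two given finite fields of different characteristic.
\end{problem}

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} collects the tools we need and proves the lower bounds. Section~\ref{sec:switching} contains the switching arguments, including the proof of Theorem~\ref{thm:frame}. In Section~\ref{sec:sturdy} we show how to recognize a set of vertices and how to extend it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

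\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids}

Our terminology follows~\cite{Oxley}. We write $\varepsilon(N)$ for the number of points of $N$. A line is \emph{long} if it has at least three points.

An integer $\ell\ge2$ is fixed throughout. A matroid is \emph{tame} if it is complex-representable and has no $U_{2,\ell+2}$-minor. We regard the elements of a tame matroid as vectors, which we rescale freely. Contracting $C$ means passing to the quotient by $\spn(C)$, and we keep the contracted elements as zero vectors.

Part~(ii) of the next lemma is in the spirit of the treatment of lifts in~\cite{GNW}.

\begin{lemma}\label{lem:tame}
    There is a constant $c=c(\ell)\ge1$ such that, for every simple tame matroid $N$,
    \begin{enumerate}[(i)]
        \item $|N|\le c\,r(N)^2$;
        \item the long lines through any one element cover at most $c\,r(N)$ elements;
        \item $\varepsilon(N/C)\ge|N|-c\,|C|\,r(N)$ for all $C\subseteq E(N)$.
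    \end{enumerate}
\end{lemma}

\begin{proof}
    Part~(i) follows from the Growth Rate Theorem~\cite{GKW}; see~\cite{KL} for the sharp bound. Part~(iii) follows from~(ii) by contracting one element at a time.

    For~(ii), fix an element $e$, and let $Y$ contain one element other than $e$ from each long line through $e$. Lines have at most $\ell+1$ elements, so it suffices to bound $|Y|/r(N)$. Let $\Theta$ be the graph consisting of an edge $w$ and $\ell+1$ internally disjoint paths, each with $\ell$ edges, that join the ends of $w$. The matroid $(N/e)|Y$ is simple. If $|Y|/r(N)$ is large enough, then by~\cite{GW} there is a set $Y_0\subseteq Y$, independent in $N/e$, such that $N/e/Y_0$ has an $M(\Theta)$-restriction within $Y$.

    Work in $N/Y_0$, and rescale so that the elements of each path sum to $w$ modulo $e$. For each edge $y$ of $\Theta$ there is a second element $y+a_ye$ with $a_y\ne0$. Choose one of these two elements for each edge of a path. Their sum has the form $w+\lambda e$, and at least $\ell+1$ values of $\lambda$ can be attained, because $\ell$ nonzero complex numbers have at least $\ell+1$ subset sums. Make the choices so that the $\ell+1$ paths receive different values, and contract all but one of the chosen elements on each path. Then $w$ and $e$ remain independent, and the remaining chosen elements form $U_{2,\ell+2}$ with $e$, a contradiction.
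\end{proof}

The letter $c$ will always denote this constant. We also use the following case of Tutte's linking theorem~\cite{Tutte}.

\begin{theorem}\label{thm:tutte}
    Let $X$ and $Y$ be disjoint independent sets of equal size in a matroid $N$. Suppose that $r(A)+r(A')-r(N)\ge|X|$ for every partition $(A,A')$ of $E(N)$ with $X\subseteq A$ and $Y\subseteq A'$. Then there is an independent set $J$ such that, in $N/J$, the sets $X$ and $Y$ are independent and have the same closure.
\end{theorem}

\subsection{Gain graphs and Dowling geometries}

A \emph{$\Gamma$-gain graph} is a graph whose oriented edges have labels, or \emph{gains}, in a group $\Gamma$, where reversing an edge inverts its gain. The gain of a walk is the product of the gains of its edges. A cycle is \emph{balanced} if it has gain~$1$, and we call an edge \emph{neutral} if it has gain~$1$. More generally, a \emph{biased graph} is a graph with a set of cycles, called balanced, such that no theta-subgraph has exactly two balanced cycles. We refer to~\cite{Zaslavsky} and~\cite[Section~2]{NNR} for their frame matroids and minors. The Dowling geometry $Q_n(\Gamma)$ is the frame matroid of the gain graph on $n$ vertices with an edge of each gain between each pair of vertices and an unbalanced loop at each vertex. It has no $U_{2,|\Gamma|+3}$-minor.

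Let $B$ be an independent set of a tame matroid $N$. The \emph{support} of a vector in $\spn(B)$ is the set of its nonzero coordinates with respect to $B$, and its \emph{weight} is the size of the support. We define a $\C^\times$-gain graph $G_N(B)$ on the vertex set $B$. It has one edge for each point of weight two: the point $u-\gamma v$ is an edge from $u$ to $v$ with gain $\gamma$. Rescaling a vertex is called \emph{switching}. The neutral edges form a simple graph whose cycle matroid is a restriction of $N$. We use two facts.

\begin{enumerate}
    \item[(G1)] Consider paths with ends in $W\subseteq B$ whose interiors are disjoint from each other and from $W$. Contracting all but one edge of each path leaves $W$ independent, and turns a path from $u$ to $v$ of gain $\gamma$ into the element $u-\gamma v$. In particular, there are no $\ell$ internally disjoint paths from $u$ to $v$ with distinct gains.
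    \item[(G2)] If $W$ and $W'$ are disjoint sets of vertices, each connected by its neutral edges, then the edges from $W$ to $W'$ have at most $\ell-1$ different gains. This follows by contracting neutral spanning trees of $W$ and $W'$.
\end{enumerate}

The lower bounds come from the construction in~\cite{NNR}. Since $M(K_t)$ has several frame representations (see~\cite[Lemma~2.2]{CKP}), we give an argument that does not need to list them.

\begin{lemma}\label{lem:lower}
    Let $\Gamma$ be a finite group and let $t\ge6$. If a minor-closed class $\cM$ contains $Q_n(\Gamma)$ for all $n$, then $\rho_t(\cM)\ge|\Gamma|\rho_{t-2}$.
\end{lemma}

\begin{proof}
    Let $G$ be a simple $n$-vertex graph with no $K_{t-2}$-minor. Restrict $Q_n(\Gamma)$ to the $|\Gamma||E(G)|$ edges whose ends are adjacent in $G$. Suppose that this matroid has an $M(K_t)$-minor. Then $M(K_t)$ is the frame matroid of a connected biased graph $\Sigma$ whose underlying simple graph is a minor of $G$. If $\Sigma$ is balanced, then it is $K_t$, a contradiction.

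    So $\Sigma$ is unbalanced and has $t-1$ vertices, and the set of edges at each vertex $v$ contains a cocircuit $D_v$. We have $\sum_v|D_v|\le t(t-1)$. A cocircuit of $M(K_t)$ is either a vertex star of $K_t$, of size $t-1$, or has size at least $2(t-2)$. As $(t-3)(t-1)+4(t-2)>t(t-1)$, at least $t-2$ of the sets $D_v$ are stars. Any two stars share an element, so the corresponding $t-2$ vertices of $\Sigma$ are pairwise adjacent, again a contradiction.
\end{proof}

\subsection{Clique minors in graphs}

Gluing many copies of a graph at one vertex shows that a simple $n$-vertex graph with no $K_t$-minor has at most $\rho_t(n-1)$ edges. For highly connected graphs we use the following form, due to Thomason and Wales~\cite{TW}, of a result from~\cite{Thomason01}.

\begin{theorem}\label{thm:TW}
    For each $\eta>0$ the following holds for all large $t$. Let $\eta<p<1-\eta$, and let $G$ be an $\eta n$-connected simple graph with $n$ vertices and at least $(p+\eta)\binom n2$ edges. If $n\ge t\sqrt{\log_{1/(1-p)}t}$, then $G$ has a $K_t$-minor.
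\end{theorem}

\begin{corollary}\label{cor:TW}
    For each $\beta>0$ and all large $t$, every $\beta n$-connected simple graph with $n$ vertices and at least $t^2\log t$ edges has a $K_t$-minor.
\end{corollary}

\begin{proof}
    Take $\eta=\beta/4$ and $p=|E(G)|/n^2$, so that $\beta/2\le p<1/2$, and use $\log\frac1{1-p}\ge p$.
\end{proof}

\section{Switching}\label{sec:switching}

\subsection{Frame matroids: Proof of Theorem~\ref{thm:frame}}

A biased graph has no gains, but the procedure of~\cite{CKP} still makes sense if we replace the choice of a switching value by the choice of a parallel class. We order the vertices so that there are at most $\ell-1$ classes to choose from.

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
    The lower bound is Lemma~\ref{lem:lower} with $\Gamma=\Z_{\ell-1}$. For the upper bound, let $M\in\cM$ be simple with no $M(K_t)$-minor, and let $\Sigma$ be a biased graph representing $M$. We may assume that $\Sigma$ is connected and unbalanced, so it has $n=r(M)$ vertices. Let $Q$ be a shortest unbalanced cycle, possibly a loop.

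    We claim that at most $3(\ell+1)n$ edges meet $Q$. If $Q$ has at least three vertices, then minimality and the theta property show that $V(Q)$ spans no other edges. Otherwise $V(Q)$ spans at most $\ell+1$ edges. Let $P$ be a spanning path of $Q$ and let $v\notin V(Q)$. The edges from $v$ to $Q$ fall into at most $\ell+1$ parallel classes of $M/E(P)$. Two edges in one class form a balanced cycle with a subpath of $P$. This subpath has at most two edges, as otherwise the theta property gives an unbalanced cycle shorter than $Q$. So each class has at most three edges, and the claim follows.

    Delete $V(Q)$ and the remaining loops, of which there are at most $n$. Let $K$ be a block of what remains, with $p\ge2$ vertices. Take a shortest path in $\Sigma$ from $K$ to $Q$, and let $z$ be its end in $K$. By the $st$-numbering theorem~\cite{LEC}, we can order $V(K)$ as $v_1,\ldots,v_p=z$ so that every vertex but the first has an earlier neighbour and every vertex but the last has a later neighbour. Let $K_j=K[v_1,\ldots,v_j]$.

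    We build spanning trees $T_j$ of $K_j$. Given $T_{j-1}$, split the edges from $v_j$ to $K_{j-1}$ into parallel classes of $M/E(T_{j-1})$, select a largest class, and add one of its edges to the tree. All selected classes lie in the closure of $T_p$, so their union is balanced and has at most $\rho_t(p-1)$ edges.

    If $K_j$ is balanced, then there is only one class at step $j$. Suppose that $K_{j-1}$ is unbalanced. Contract $T_{j-1}$, a path from $v_j$ through later vertices to $z$ and on to $Q$, and the path $P$. We obtain two vertices, each carrying an unbalanced loop, and the classes remain distinct points on the line they span. So there are at most $\ell-1$ classes. At most one step is covered by neither case, and it involves at most $(\ell+1)(p-1)$ edges. Hence
    \begin{equation*}
        |E(K)|\le\big((\ell-1)\rho_t+\ell+1\big)(p-1).
    \end{equation*}
    The values $p-1$ sum to at most $n$ over all blocks, which gives the theorem.
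\end{proof}

\subsection{Complex gains}

The gains of $G_N(B)$ lie in an infinite group. We show that, apart from a few edges, they can be switched into small finite groups. We first use switching to find highly connected neutral subgraphs.

\begin{lemma}\label{lem:clusters}
    Let $0<\eta<1$ and $\beta=(\eta/2\ell)^2$. Let $N$ be tame, and let $G$ be a subgraph of $G_N(B)$, where $|B|=n$. After switching, and deleting vertices that are incident with at most $2\eta n^2$ edges in total, the neutral subgraph of $G$ has at most $2\ell/\eta$ components, each of which is $\beta n$-connected. No switching is needed if all edges of $G$ are neutral.
\end{lemma}

\begin{proof}
    Repeatedly delete vertices that are incident with fewer than $\eta n$ edges. Then switch to maximize the number of neutral edges. Let $v$ be a vertex and let $W$ be a component of the neutral subgraph with $v$ removed. By~(G2), the edges from $v$ to $W$ have fewer than $\ell$ gains. Switching all of $W$ by a common factor makes any one of these gains neutral, and destroys no neutral edges other than those between $v$ and $W$. So $1$ is a most frequent gain on these edges, and $v$ has at least $\eta n/\ell$ neutral edges in total.

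    While some neutral component has a cutset of fewer than $\beta n$ vertices, delete such a cutset. After $j\le2\ell/\eta$ rounds, at most $\eta n/2\ell$ vertices have been deleted in this way. There are then at least $j+1$ components, each of minimum degree at least $\eta n/2\ell$, so $j+1<2\ell/\eta$. Thus the process stops within $2\ell/\eta$ rounds, with components as required. Every vertex meets at most $\ell n$ edges, so we have lost at most $\eta n^2+\eta n^2/2$ edges.
\end{proof}

We call the components in Lemma~\ref{lem:clusters} \emph{clusters}.

\begin{proposition}\label{prop:switch}
    Let $\cM$ and $g$ be as in Theorem~\ref{thm:main}, with $U_{2,\ell+2}\notin\cM$. Let $N\in\cM$ and $G=G_N(B)$, where $|B|=n$. Then $G$ can be switched to have at least $|E(G)|/g-o(n^2)$ neutral edges.
\end{proposition}

\begin{proof}
    Fix $\eta>0$, let $n$ be large, and apply Lemma~\ref{lem:clusters} to obtain clusters $G_1,\ldots,G_m$. A cluster with boundedly many vertices removed is connected and has minimum degree at least $\beta n/2$, so it has diameter at most $6/\beta$. We can therefore greedily join any bounded number of pairs of vertices, each pair within a cluster, by neutral paths whose interiors avoid each other and any prescribed bounded set.

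    An edge from $G_i$ to $G_j$ with gain $\gamma$ has \emph{type} $(i,j,\gamma)$, which we identify with $(j,i,\gamma^{-1})$. By~(G2), there are fewer than $\ell$ types between two different clusters. Within one cluster, take a maximal matching whose edges have distinct types. It has fewer than $\ell$ edges, since otherwise we could extend them to $\ell$ paths that contradict~(G1). Every edge within the cluster meets this matching or has one of its types. So all but $O(n)$ edges belong to boundedly many types.

    Choose $k\ge2$ such that $Q_k(\Z_j)\notin\cM$ whenever $g<j<\ell$. Of the boundedly many types, keep those that contain a matching of size $10k^2m\ell^2$. This discards $O(n)$ more edges. The kept types are the edges of a gain graph on $\{1,\ldots,m\}$. By switching whole clusters, we may assume that this gain graph has a neutral spanning forest. Consider one of its components, and let $\Gamma\le\C^\times$ be the group generated by its gains.

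    Suppose that $|\Gamma|>g$. Choose $\min\{|\Gamma|,\ell\}$ elements of $\Gamma$, each a product of fewer than $\ell$ of these gains and their inverses. Each is the gain of a closed walk of length at most $2m\ell$ from a fixed cluster. Fix $k$ vertices in that cluster. For every pair of them and every chosen element, follow the corresponding walk, using disjoint edges of the required types and joining them by neutral paths. By~(G1), $N$ has a $U_{2,\ell+2}$-minor if $|\Gamma|\ge\ell$, and a $Q_k(\Gamma)$-minor otherwise. Finite subgroups of $\C^\times$ are cyclic, so both are impossible.

    Hence $|\Gamma|\le g$. Switch each vertex in the clusters of this component by an independent uniformly random element of $\Gamma$. Each kept edge becomes neutral with probability $1/|\Gamma|\ge1/g$. Doing this in every component gives at least $(|E(G)|-2\eta n^2-O(n))/g$ neutral edges, and $\eta$ was arbitrary.
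\end{proof}

\section{Finding the vertices}\label{sec:sturdy}

From now on, our matroids and sets are indexed by an integer $d$ that tends to infinity along some sequence, and asymptotic notation refers to $d$. Implied constants may depend on $\ell$ and on the constants in the hypotheses. Estimates are uniform over the elements, vertices, or classes concerned.

\begin{definition}
    An independent set $B$ of a tame matroid $N$ is \emph{sturdy} if $|B|=O(d)$ and every vertex of $G_N(B)$ has at least $d^{1-o(1)}$ neighbours. The empty set is sturdy.
\end{definition}

\subsection{Elements spanned by a sturdy set}

We show that a sturdy basis is nearly a frame. Geelen and Nelson~\cite{GN} proved a result of this kind when $G_N(B)$ is complete. The statements in this subsection are trivial if $B$ is empty, and we ignore that case.

To \emph{route} a vertex $b$ to a neighbour $h$ is to contract an edge between them, so that $b$ becomes a nonzero multiple of $h$. If each vertex outside a set $H\subseteq B$ is contracted or routed into $H$, then $\spn(B)$ is projected onto $\spn(H)$. By Lemma~\ref{lem:tame}, at most $c|H|^2$ points remain there.

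\begin{lemma}\label{lem:bounded}
    Let $B$ be a sturdy basis of a tame matroid $N$, and let $X\subseteq E(N)$ with $|X|=O(d^2)$. There are $D\subseteq B\cup X$ and $B'\subseteq B$, with $|D|+|B\setminus B'|=O(\sqrt d)$, such that $B'$ is a sturdy basis of $N/D$ with respect to which all but $o(|X|)$ elements of $X$ have weight less than $200$.
\end{lemma}

\begin{proof}
    By random sampling and the Chernoff bound, there is a set $H\subseteq B$ with $|H|\le d^{1/5}$ in which every vertex has at least $d^{1/10}$ neighbours. Call a vector \emph{short} if it has fewer than $200$ nonzero coordinates outside $H$. Route each vertex of $B\setminus H$ independently to a uniformly random neighbour in $H$.

    Let $x,y\in X$ be such that no nontrivial linear combination of $x$ and $y$ is short. Call a routing \emph{bad} if it makes $x$ and $y$ linearly dependent. We claim that this has probability $O(d^{-5})$. For $b\in B$, put $p_b=(x_b,y_b)\in\C^2$. We can greedily choose $100$ disjoint pairs $\{b,b'\}$ in $B\setminus H$ such that $p_b$ and $p_{b'}$ are independent. Condition on the routing of all but these $200$ chosen vertices, and let $q_h\in\C^2$ be the resulting pair of coordinates at $h\in H$. Routing $b$ to $h$ adds a nonzero multiple of $p_b$ to $q_h$. A routing is bad when all the final pairs lie in a one-dimensional subspace $\Lambda$.

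    We may assume that some bad routing exists, say with subspace $\Lambda_0$. Let $Q$ be the set of $h\in H$ with $q_h\notin\Lambda_0$, so $|Q|\le200$. If at most $200$ other vertices $h$ have $q_h\ne0$, add them to $Q$. If there are more, then every bad routing leaves one of them unchanged and so has $\Lambda=\Lambda_0$. In both cases $|Q|\le400$, and every bad routing satisfies $q_h\in\Lambda$ for all $h\notin Q$.

    Consequently, in a bad routing, a chosen vertex $b$ that is the only one sent to some $h\notin Q$ has $p_b\in\Lambda$. Each of the $100$ pairs therefore contains a vertex that is sent into $Q$ or shares its target with another chosen vertex. If we expose the $200$ vertices in order, then at least $50$ of them are sent into $Q$ or to an earlier target. This has probability at most $2^{200}(600d^{-1/10})^{50}$, which proves the claim.

    There are $O(d^4)$ pairs $x,y$, so we can fix a routing that is bad for no pair as above. Group the elements of $X$ that are not short according to the point, or the zero vector, to which they are mapped. Let $\Phi$ contain one element of each group, so $|\Phi|\le c|H|^2+1=O(d^{2/5})$. For every $x\in X$ there is now a short vector $\sigma(x)$ that is congruent to $x$ modulo $\spn(\Phi)$.

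    Let $R$ consist of $H$ and of the vertices that lie in the support of $\sigma(x)$ for more than $|X|/\sqrt d$ elements $x$. Then $|R|=O(\sqrt d)$. Put $D=R\cup\Phi$, and choose a basis $B'\subseteq B\setminus R$ of $N/D$. It omits at most $|\Phi|$ vertices of $B\setminus R$. At most $|\Phi||X|/\sqrt d=o(|X|)$ of the vectors $\sigma(x)$ use an omitted vertex, and every other $x$ has weight less than $200$ in $N/D$. The edges between vertices of $B'$ survive, so $B'$ is sturdy.
\end{proof}

\begin{lemma}\label{lem:three}
    Let $B$ be a sturdy set in a tame matroid $N$. There are $H\subseteq B$ and an integer $s$, with $|H|,s\le d^{o(1)}$, such that the following holds for every set $J$ skew to $B$. There are no elements $x_1,\ldots,x_s$ of $N/J$ in $\spn(B)$ such that each $x_i$ has three nonzero coordinates that lie outside $H$ and outside the supports of $x_1,\ldots,x_{i-1}$.
\end{lemma}

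\begin{proof}
    Every vertex has at least $p|B|$ neighbours, where $p=d^{-o(1)}$ and $p\le 1$. Put $k=p^{-3}\log^2d$. Random sampling gives a set $H$ with $|H|\le2k$ in which every vertex has at least $pk/2$ neighbours. Put $s=\lfloor c|H|^2\rfloor+1$.

    Suppose that $x_1,\ldots,x_s$ exist, and let $T_i$ be a set of three coordinates of $x_i$ as in the statement. Contract all vertices outside $H\cup T_1\cup\cdots\cup T_s$. We route $T_1,\ldots,T_s$ into $H$ in this order. Routing $T_i$ does not affect $x_1,\ldots,x_{i-1}$, and it turns $x_i$ into $v+z$, where $v\in\spn(H)$ is already determined and $z$ is the contribution of $T_i$.

    For the three vertices $b\in T_i$, choose disjoint sets $H_b\subseteq H$ of at least $pk/7$ neighbours of $b$. If $v$ has weight at most six, choose them to avoid its support. Consider the routings that send each $b$ into $H_b$, and suppose that two of them satisfy $v+z=\mu(v+z')$ for some $\mu\in\C$. Then $(1-\mu)v=\mu z'-z$ is a nonzero vector of weight at most six supported in $\bigcup_bH_b$, which is impossible. So these routings give at least $(pk/7)^3=k^2\log^2d/343>s$ different points, and we can make $x_i$ a new point. In the end $\spn(H)$ contains $s$ points, contrary to Lemma~\ref{lem:tame}.
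\end{proof}

\begin{corollary}\label{cor:two}
    Lemma~\ref{lem:bounded} holds with ``weight at most two'' in place of ``weight less than $200$''.
\end{corollary}

\begin{proof}
    Apply Lemma~\ref{lem:bounded} and remove the exceptional elements from $X$. Apply Lemma~\ref{lem:three} to $B'$ in $N/D$, and start with $R=H$. While some element of $X$ has three nonzero coordinates outside $R$, add its support to $R$. This happens fewer than $s$ times, so $|R|\le d^{o(1)}$. Now add $R$ to $D$ and remove it from $B'$.
\end{proof}

\subsection{Extending a sturdy set}

In this subsection, $M$ is a simple tame matroid.

\begin{definition}
    A flat $F$ of $M$ is \emph{scaffolded} if $(M|F)/C$ has a sturdy basis for some $C\subseteq F$ with $|C|=o(d)$.
\end{definition}

A scaffolded flat has rank $O(d)$, and hence $O(d^2)$ elements. If $F$ is scaffolded and $|U|=o(d)$, then $\cl(F\cup U)$ is scaffolded: add to $C$ a basis of $U$ in $M/F$. We give two further ways to extend a scaffolded flat.

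\begin{lemma}\label{lem:classes}
    Let $F$ be scaffolded, and let $P_1,\ldots,P_m$ be parallel classes of $M/F$, each of size $\Omega(d)$, where $m=O(d)$. Then $F'=\cl(F\cup P_1\cup\cdots\cup P_m)$ is scaffolded.
\end{lemma}

\begin{proof}
    We may assume that the classes are independent points of $M/F$. Let $B$ be a sturdy basis of $(M|F)/C$ with $|C|=o(d)$, let $N=(M|F')/C$, and choose $x_i\in P_i$. Scale each member of $P_i$ to lie in $x_i+\spn(B)$. We will contract further elements of $N$, updating $N$ and $B$ as we go. To \emph{drop} $P_i$ is to contract $x_i$ and disregard $P_i$ from then on. At every stage, $B$ and the elements $x_i$ of the remaining classes form a basis of $N$.

    Apply Lemma~\ref{lem:bounded} to $N/\{x_1,\ldots,x_m\}$ with $X=\bigcup_iP_i$. In $N$, drop the classes that meet $D$, contract $D$, and replace $B$ by $B'$. This has the same effect on $\spn(B)$ as contracting $D$ in $N/\{x_1,\ldots,x_m\}$. So, after discarding $o(d^2)$ members of the classes, all members have bounded weight.

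    Next take $H$ and $s$ from Lemma~\ref{lem:three}, and start with $R=H$. While some unused class has two members $x,x'$ whose difference has three nonzero coordinates outside $R$, add the support of $x'-x$ to $R$ and mark the class as used. The chosen elements $x$ form a set skew to $B$, and contracting them turns each $x'$ into $x'-x$. So fewer than $s$ classes are used, and $|R|\le d^{o(1)}$. Drop the used classes and contract $R$. Now any two members of a class differ in at most two coordinates.

    We have contracted $o(d)$ elements of $M|F'$ in total, so we have lost $o(d^2)$ points by Lemma~\ref{lem:tame}(iii). Hence all but $o(d)$ of the classes still contain $\Omega(d)$ distinct vectors. Drop the others.

    Consider a remaining class $P_i$. Choose two members $y,y'$ that differ on a set $I$ of coordinates that is as large as possible. Every member differs on $I$ from $y$ or from $y'$, so it differs from $y$ in at most one coordinate outside $I$. Contracting $B\setminus I$ would leave $P_i$ with rank at most three, so its members have at most $9c$ different restrictions to $I$. There is therefore a vector $u_i\in x_i+\spn(B)$ such that $\Omega(d)$ distinct members have the form $u_i+\lambda h$ with $h\in B$ and $\lambda\ne0$. For a fixed $h$ these members lie on a line. So the set $W_i$ of vertices $h$ that occur has size $\Omega(d)$.

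    Since $|B|=O(d)$, random sampling gives a set $R'\subseteq B$ of size $O(\log d)$ that meets every $W_i$. Contract $R'$. Each $u_i$ is now an element of $N$, and these elements together with $B\setminus R'$ form a basis. In this basis $u_i$ is adjacent to all of $W_i\setminus R'$, and each old vertex has lost only $O(\sqrt d)$ neighbours during the proof. So this basis is sturdy.
\end{proof}

For the second extension we need a sampling lemma.

\begin{lemma}\label{lem:sample}
    Let $N$ be a matroid, let $G$ be a simple graph on a nonempty set $S\subseteq E(N)$, let $k\ge2$ be an integer, and let $\theta>0$. Then one of the following holds.
    \begin{enumerate}[(i)]
        \item Some nonempty subset of $S$ is independent in $N$ and induces a subgraph of $G$ with minimum degree at least $\theta k/2$.
        \item There is $U\subseteq S$ with $|U|\le k$ such that fewer than $\theta|S|^2$ edges $yz$ of $G$ have $\{y,z\}$ independent in $N/U$.
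    \end{enumerate}
\end{lemma}

\begin{proof}
    Suppose that~(ii) fails, and choose $s_1,\ldots,s_k\in S$ independently and uniformly. Call a pair $\{i,j\}$ \emph{good} if $s_is_j$ is an edge whose ends are independent after contracting the other $k-2$ samples. Each pair is good with probability at least $2\theta$, so some outcome has at least $\theta k^2/2$ good pairs. A sample in a good pair is not spanned by the other samples, so such samples are distinct and form an independent set. This set has at most $k$ vertices and spans at least $\theta k^2/2$ edges, and~(i) follows.
\end{proof}

\begin{lemma}\label{lem:piece}
    Let $F$ be scaffolded, and let $S$ be an independent set of $M$ such that $|S|=O(d)$ and every vertex of $G_M(S)$ has $\Omega(d)$ neighbours. Then $\cl(F\cup S)$ is scaffolded.
\end{lemma}

\begin{proof}
    Let $G$ be the simple graph underlying $G_M(S)$. Let $S_1\subseteq S$ be a maximal set, possibly empty, that is independent in $M/F$ and in which every vertex has at least $d/\log^3d$ neighbours. Adding $S_1$ to the sturdy basis shows that $F_1=\cl(F\cup S_1)$ is scaffolded.

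    Apply Lemma~\ref{lem:sample} to $G$ in $M/F_1$, with $k=\lfloor d/\log d\rfloor$ and $\theta=1/\log d$. Outcome~(i) would let us enlarge $S_1$, so~(ii) holds. Then $F_2=\cl(F_1\cup U)$ is scaffolded, and all but $o(d)$ vertices $y\in S$ have $\Omega(d)$ neighbours $z$ with $\{y,z\}$ dependent in $M/F_2$.

    Let $y\notin F_2$ be such a vertex. For each such neighbour $z$, the line spanned by $y$ and $z$ is long, lies in $\cl(F_2\cup\{y\})$, and has at most one element in $F_2$. So it contains another element parallel to $y$ in $M/F_2$. These lines are distinct because $S$ is independent, so the parallel class of $y$ in $M/F_2$ has size $\Omega(d)$. Add these classes to $F_2$ by Lemma~\ref{lem:classes}, and then add the remaining $o(d)$ elements of $S$.
\end{proof}

\section{Excluding a clique from complex-representable matroids}\label{sec:main}

\subsection{A minimal minor}

We begin with a matroid version of the minimality argument of Mader~\cite{Mader} and Thomason~\cite{Thomason01}.

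\begin{lemma}\label{lem:minimal}
    Fix $0<\delta<1/2$, let $d$ be large, and put $k=\lfloor\delta d/4c\rfloor$. Every nonempty simple tame matroid $M_0$ with $|M_0|\ge d\,r(M_0)$ has a simple minor $M$ such that
    \begin{enumerate}[(i)]
        \item $r(M)\ge d/2c$ and $|M|\ge(1-\delta)d\,r(M)$;
        \item $E(M)$ is the union of $d$ bases;
        \item every element is on at least $d/\ell$ long lines;
        \item $r(A)+r(A')-r(M)>k$ for every partition $(A,A')$ of $E(M)$ in which neither part is spanning.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $M$ be a minimal simple minor of $M_0$ whose rank $r$ satisfies $r\ge2k$ and $|M|\ge d(r-k)$. By Lemma~\ref{lem:tame}(i), $M_0$ itself meets these conditions. We have $cr^2\ge|M|\ge dr/2$, so $r\ge d/2c\ge2k/\delta$, which gives~(i).

    By minimality, $|X|<d(r(X)-k)$ for every proper subset $X$ of $E(M)$ of rank at least $2k$. Deleting a single element shows that $|M|\le d(r-k)$. If $r(X)<2k$, then $|X|\le c\,r(X)^2\le d\,r(X)$. So $|X|\le d\,r(X)$ for all $X$, and~(ii) follows from Edmonds' covering theorem~\cite{Edmonds}.

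    For every element $e$, minimality gives $\varepsilon(M/e)<d(r-1-k)\le|M|-d$. Hence the long lines through $e$ cover at least $d$ other elements, which gives~(iii).

    For~(iv), take $e\in A\setminus\cl(A')$. Every long line through $e$ has at least two elements in $A$, so it lies in $\cl(A)$. Lemma~\ref{lem:tame}(ii) gives $r(A)\ge d/c\ge2k$, and similarly $r(A')\ge2k$. Therefore $d(r-k)\le|A|+|A'|<d(r(A)+r(A')-2k)$.
\end{proof}

In the next two subsections, $\delta$ is fixed and $M$ is as in Lemma~\ref{lem:minimal}.

\subsection{Concentrating triangles}

The rank of $M$ may be far larger than $d$, but we can find many triangles within rank $O(d)$. We use an approximate form of the isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}; see also~\cite[Lemma~2.1]{KL}. The idea of using it to cluster dependent tuples is due to Dvir, Saraf, and Wigderson~\cite{DSW}.

\begin{lemma}\label{lem:triangles}
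    Let $\cT$ be a set of $\Omega(d|M|)$ triangles of $M$. There is a nonempty independent set $S$ with $|S|=O(d)$ such that, for each $y\in S$, there are $\Omega(d)$ elements $z\in S$ for which $\{y,z\}$ lies in a member of $\cT$.
\end{lemma}

\begin{proof}
    Represent $M$ in $\C^{r(M)}$, and let $B_1,\ldots,B_d$ be bases that cover $E(M)$. For a positive definite Hermitian matrix $A$, put
    \begin{equation*}
        f(A)=\sum_{i=1}^d\sum_{x\in B_i}\log(x^*Ax)-d\log\det A.
    \end{equation*}
    Hadamard's inequality, applied to the Gram matrix of each $B_i$, shows that $f$ is bounded below. After a change of coordinates and rescaling, we may assume that $f(I)\le\inf f+\frac14$ and that all elements are unit vectors. For every unit vector $v$,
    \begin{equation*}
        -\tfrac14\le f(I-\tfrac12vv^*)-f(I)\le d\log2-\tfrac12\sum_{x\in E(M)}|\langle v,x\rangle|^2.
    \end{equation*}
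    So the last sum is at most $2d$, and the set $S_v=\{x:|\langle v,x\rangle|\ge1/16\}$ has at most $512d$ elements.

    Let $G$ be the graph of pairs that lie in a member of $\cT$; each pair lies in fewer than $\ell$ triangles. We claim that some $S_v$ spans $\Omega(d^2)$ edges of $G$. The \emph{angle} between $x$ and $y$ is $\arccos|\langle x,y\rangle|$, and it satisfies the triangle inequality.

    \emph{Case I: At least half of the members of $\cT$ contain a pair at angle at most $\pi/6$.} These pairs form a graph with $\Omega(d|M|)$ edges, which has a subgraph of minimum degree $\Omega(d)$. Let $v$ be a vertex of this subgraph. All vertices within distance two of $v$ in the subgraph are at angle at most $\pi/3$ from $v$, so they lie in $S_v$. They span $\Omega(d^2)$ edges.

    \emph{Case II: At least half of the members of $\cT$ have all three angles greater than $\pi/6$.} By repeatedly deleting elements that lie in few of these triangles, we obtain a nonempty subfamily $\cT'$ in which each covered element lies in $\Omega(d)$ triangles. If $\{y,z,z'\}\in\cT'$, then $y=az+bz'$ with $|a|,|b|\le1/\sin(\pi/6)=2$. Hence, for every $v$,
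    \begin{equation*}
        \max\{|\langle v,z\rangle|,|\langle v,z'\rangle|\}\ge|\langle v,y\rangle|/4.
    \end{equation*}
    Let $v$ be a covered element. The triangles through $v$ supply $\Omega(d)$ elements $y$ with $|\langle v,y\rangle|\ge1/4$. Every triangle of $\cT'$ through such a $y$ contains a second element of $S_v$. This proves the claim.

    Apply Lemma~\ref{lem:sample} to $G[S_v]$ in $M$, with $\lfloor\eta d\rfloor$ samples, where $\eta$ and $\theta$ are small positive constants. If an edge has dependent ends in $M/U$, then one end lies in $\cl(U\cup\{z\})$, where $z$ is the other end. By Lemma~\ref{lem:tame}(ii), there are at most $c(\eta d+1)|S_v|$ such edges. For small enough $\eta$ and $\theta$ this rules out outcome~(ii), and outcome~(i) gives $S$.
\end{proof}

\subsection{Growing a scaffolded flat}

\begin{proposition}\label{prop:grow}
    After passing to a subsequence of the values of $d$, the matroid $M$ has a scaffolded flat $F$ with $|F|\ge\min\{15\ell d^2,(1-\delta)|M|\}$.
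\end{proposition}

\begin{proof}
    Let $F$ be scaffolded with $|F|<(1-\delta)|M|$. We find a scaffolded flat with at least $\gamma d^2$ more elements, where $\gamma>0$ depends only on $\ell$ and $\delta$. The proposition follows by applying this a bounded number of times, starting from the empty flat. At each step we pass to a subsequence on which the same case occurs.

    Call an element outside $F$ \emph{heavy} if its parallel class in $M/F$ has size at least $d/2\ell$. Suppose that at least $\delta|M|/2$ elements are heavy. Take $d$ of their classes, or all of them if there are fewer. By Lemma~\ref{lem:minimal}(i), these classes contain $\Omega(d^2)$ elements, and Lemma~\ref{lem:classes} adds them to $F$.

    Otherwise, at least $\delta|M|/2$ elements $x\notin F$ are not heavy. A long line through $x$ that meets $F$ contains another element parallel to $x$ in $M/F$. So at least $d/2\ell$ long lines through $x$ are disjoint from $F$. Hence $M$ has at least $\delta d|M|/12\ell$ triangles disjoint from $F$. Apply Lemma~\ref{lem:triangles} to these triangles. The resulting set $S$ has $\Omega(d^2)$ pairs that lie in such triangles, and the third elements are distinct because $S$ is independent. By Lemma~\ref{lem:piece}, $\cl(F\cup S)$ is the required flat. In both cases, our lower bound on the number of new elements does not depend on $F$.
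\end{proof}

\subsection{Finding the clique: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The lower bound follows from Lemma~\ref{lem:lower}, as $\rho_{t-2}=(1-o(1))\rho_t$.

    For the upper bound, choose $\ell$ with $U_{2,\ell+2}\notin\cM$. Then $g<\ell$, since $Q_2(\Z_g)\cong U_{2,g+2}$. Fix $0<\delta<1/2$ and put $d=\lceil(1-\delta)^{-3}g\rho_t\rceil$. It suffices to show that $\rho_t(\cM)\le d$ for all large $t$. Suppose that this fails for infinitely many $t$. Then there are matroids $M\in\cM$ with no $M(K_t)$-minor that satisfy Lemma~\ref{lem:minimal}. Let $k$ be as in that lemma, and let $F$ be given by Proposition~\ref{prop:grow}.

    Apply Corollary~\ref{cor:two} to a sturdy basis for $F$, with $X=F$. We obtain $C\subseteq F$ with $|C|=o(d)$ and a basis $B$ of $(M|F)/C$ in which all but $o(d^2)$ elements of $F$ have weight at most two. Put $n=|B|$. By Lemma~\ref{lem:tame}(iii), the gain graph $G_{M/C}(B)$ has at least $|F|-o(d^2)$ edges; in particular, $n=\Theta(d)$. By Proposition~\ref{prop:switch}, we may switch so that its neutral subgraph $G$ satisfies
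    \begin{equation}\label{eq:neutral}
        |E(G)|\ge|F|/g-o(d^2).
    \end{equation}

    \emph{Case I: $|F|\ge(1-\delta)|M|$.} Then $|F|\ge(1-\delta)^2dn$. By~\eqref{eq:neutral},
    \begin{equation*}
        |E(G)|\ge(1-\delta)^{-1}\rho_tn-o(d^2)>\rho_tn.
    \end{equation*}
    So $G$ has a $K_t$-minor, a contradiction.

    \emph{Case II: $|F|\ge15\ell d^2$.} Then $|E(G)|\ge14d^2$. Lemma~\ref{lem:clusters}, with a small constant $\eta$, gives disjoint $\Omega(d)$-connected subgraphs $G_1,\ldots,G_m$ of $G$, with $m=O(1)$ and at least $13d^2$ edges in total. We will join these clusters into one graph.

    Choose an integer $a=\Omega(d)$ such that $ma\le k/2$ and $ma\le|V(G_i)|$ for all $i$. For $i\ge2$, let $X_i$ be a set of $a$ vertices of $G_i$. Let $X=\bigcup_{i\ge2}X_i$, and let $Y$ be a set of $|X|$ vertices of $G_1$. We check the hypothesis of Theorem~\ref{thm:tutte} in $M/C$. If one part of the partition spans $M/C$, then the expression in that theorem is the rank of the other part, which is at least $|X|$. Otherwise it is at least $k-|C|\ge|X|$, by Lemma~\ref{lem:minimal}(iv). Let $J$ be the set provided by the theorem.

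    Let $B_0=\bigcup_iV(G_i)$, let $J_0$ be a basis of $J$ in $M/(C\cup B_0)$, and let $J_1=J\setminus J_0$. Let $N$ be the restriction of $M/(C\cup J_0)$ to the closure of $B_0$. Then $B_0$ is a sturdy basis of $N$, and $J_1$ is an independent set of $N$, so $|J_1|=O(d)$. In $N$ we have
    \begin{equation}\label{eq:link}
        X\subseteq\spn(Y\cup J_1)\qquad\text{and}\qquad\spn(X)\cap\spn(J_1)=0.
    \end{equation}
    Apply Corollary~\ref{cor:two} to $N$, $B_0$, and the set $J_1$, obtaining $D$ and $B'$. Say that two clusters are \emph{joined} if $G_{N/D}(B')$ has a matching of at least $a/5m^2$ edges between them.

    We claim that this relation connects all the clusters. If not, split them into two nonempty families with no joined pair between them. This gives a decomposition $\spn(B_0)=V\oplus V'$ with $Y\subseteq V'$ and $X_i\subseteq V$ for some $i$. The edges of $G_{N/D}(B')$ between the two families have a vertex cover of size at most $a/10$. Let $Z_0$ be the span in $N$ of this cover, the set $D$, and the $o(d)$ elements of $J_1$ that have weight more than two in $N/D$. Then every element of $J_1$ lies in $V+Z_0$ or in $V'+Z_0$.

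    Let $\pi$ be the projection onto $V$ along $V'$, and let $Z=Z_0+\pi(Z_0)$. We have $\dim Z\le a/5+o(d)$ and $\pi(J_1)\subseteq\spn(J_1)+Z$. Since $\pi$ fixes $X_i$ and vanishes on $Y$, the first part of~\eqref{eq:link} gives $X_i\subseteq\spn(J_1)+Z$. The second part then gives $a\le\dim Z$. This contradiction proves the claim.

    Choose a spanning tree of joined pairs. Each $G_i$ remains $\Omega(d)$-connected when restricted to $B'$. By~(G2), the matching for each pair in the tree contains $\Omega(d)$ edges with a common gain. Switching whole clusters along the tree makes all these edges neutral. Together with the restricted clusters, they form an $\Omega(d)$-connected neutral graph on $O(d)$ vertices with at least $12d^2$ edges. For large $t$ we have $d\ge\rho_t\ge0.3\,t\sqrt{\log t}$, so $12d^2\ge t^2\log t$. By Corollary~\ref{cor:TW}, this graph has a $K_t$-minor. Its cycle matroid is a minor of $M$, which is the final contradiction.
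\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Barthe} F.~Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} 134 (1998), 335--361.

\bibitem{CKP} R.~Campbell, D.~Kim, and J.~van der Pol, Tur\'an's theorem for Dowling geometries, arXiv preprint, August 2025.

\bibitem{Dowling} T.~A. Dowling, A class of geometric lattices based on finite groups, \emph{J. Combin. Theory Ser. B} 14 (1973), 61--86.

\bibitem{DSW} Z.~Dvir, S.~Saraf, and A.~Wigderson, Superquadratic lower bound for 3-query locally correctable codes over the reals, \emph{Theory Comput.} 13 (2017).

\bibitem{Edmonds} J.~Edmonds, Minimum partition of a matroid into independent subsets, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 67--72.

\bibitem{Forster} J.~Forster, A linear lower bound on the unbounded error probabilistic communication complexity, \emph{J. Comput. System Sci.} 65 (2002), 612--625.

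\bibitem{GKW} J.~Geelen, J.~P.~S. Kung, and G.~Whittle, Growth rates of minor-closed classes of matroids, \emph{J. Combin. Theory Ser. B} 99 (2009), 420--427.

\bibitem{GN} J.~Geelen and P.~Nelson, The structure of matroids with a spanning clique or projective geometry, \emph{J. Combin. Theory Ser. B} 127 (2017), 65--81.

\bibitem{GNW} J.~Geelen, P.~Nelson, and Z.~Walsh, Excluding a line from $\C$-representable matroids, arXiv:2101.12000.

\bibitem{GW} J.~Geelen and G.~Whittle, Cliques in dense GF$(q)$-representable matroids, \emph{J. Combin. Theory Ser. B} 87 (2003), 264--269.

\bibitem{Kostochka} A.~V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \emph{Combinatorica} 4 (1984), 307--316.

\bibitem{KL} M.~E. Kroeker and B.~Lund, Ordinary lines, point degrees, and matroid density, arXiv:2610.21415.

\bibitem{LEC} A.~Lempel, S.~Even, and I.~Cederbaum, An algorithm for planarity testing of graphs, in \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach, 1967, 215--232.

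\bibitem{Mader} W.~Mader, Homomorphies\"atze f\"ur Graphen, \emph{Math. Ann.} 178 (1968), 154--168.

\bibitem{NNR} P.~Nelson, S.~Norin, and F.~Rivera Omana, On the density of matroids omitting a complete-graphic minor, arXiv:2306.15061.

\bibitem{Oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Thomason84} A.~Thomason, An extremal function for contractions of graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\bibitem{Thomason01} A.~Thomason, The extremal function for complete minors, \emph{J. Combin. Theory Ser. B} 81 (2001), 318--338.

\bibitem{TW} A.~Thomason and M.~Wales, On the extremal function for graph minors, arXiv:1907.11626.

\bibitem{Tutte} W.~T. Tutte, Menger's theorem for matroids, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 49--53.

\bibitem{Zaslavsky} T.~Zaslavsky, Biased graphs. II. The three matroids, \emph{J. Combin. Theory Ser. B} 51 (1991), 46--72.

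\end{thebibliography}

\end{document}
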